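\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
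\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title{Torsion Points of Least Degree in Isogeny Classes of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a number field which satisfies the Mumford--Tate conjecture. A point of order $N$ on $A$ has degree $\gg N^{\delta-\epsilon}$, where $\delta$ is the least dimension of a nonzero orbit of the Mumford--Tate group. We show that this bound need not hold uniformly over the $\Qbar$-isogeny class of $A$, even when $\End(A_{\Qbar})=\Z$. We then find the optimal uniform exponent, for torsion points and for cyclic isogenies, in every class whose monodromy is as large as its endomorphisms allow. For a simple variety of type I, II or IV the exponent is still $\delta$, while for type III it drops to $1+\delta/2$.
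\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. Lower bounds for the degree of a point $P\in A(\Qbar)$ of order $N$ have a long history. Serre \cite{SerreCours} showed that $[K(P):K]\gg N^{1-\epsilon}$, and that $[K(P):K]\gg N^{2-\epsilon}$ if $A$ has no geometric factor of CM type. Hindry and Ratazzi \cite{HR12,HR16} obtained the best exponent for varieties of types I and II with maximal monodromy, and Le Fourn, Lombardo and Zywina \cite{LLZ} treated general $A$. The implied constants in these results depend on $A$.

This paper concerns the version of the problem in which $A$ is allowed to vary in its \textbf{geometric isogeny class} $\cA$. Let $d_1(\cA,N)$ be the least degree of a number field $F$ for which there is an abelian variety $B/F$, isogenous to $A$ over $\Qbar$, with an $F$-rational point of order $N$. Define $d_0(\cA,N)$ in the same way, asking only for a Galois-stable cyclic subgroup of order $N$. For elliptic curves, $d_1$ has been studied by Genao \cite{Genao} and by Bourdon, Ryalls and Watson \cite{BRW}. In higher dimension, the best lower bound we know of in the literature is $d_1(\cA,N)\gg N^{1-\epsilon}$. It holds because the homotheties which Serre found in the Galois image act in the same way on every member of $\cA$. Does the exponent for $A$ remain valid throughout $\cA$? If not, what is the correct one?

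The answer involves two invariants. Let $V=H_1(A(\C),\Q)$, let $G\subseteq\GL(V)$ be the Mumford--Tate group, and let $\cK$ be a maximal compact subgroup of the group of complex points of the Hodge group. Put
\[
\delta\coloneqq\min_{0\neq v\in V_\C}\dim_\C\, G(\C)\cdot v,
\qquad
\kappa\coloneqq\min_{[v]\in\PP(V_\C)}\dim_{\mathbb R}\,\cK\cdot[v].
\]
The number $\delta$ is the exponent for a single variety; see Proposition \ref{PropFixed}. A closed $G(\C)$-orbit in $\PP(V_\C)$ is also a $\cK$-orbit, so $1+\kappa/2\leq\delta$. The inequality can be strict, since an orbit of $\cK$ need not be a complex manifold.

We say that $\cA$ is of \textbf{Lefschetz type} if $A$ satisfies the Mumford--Tate conjecture and its Hodge group is the whole connected centralizer of $\End(A_{\Qbar})$ in $\Sp(V)$. This holds for every abelian variety of dimension at most $3$ \cite{MZ,Lombardo}, and in every odd dimension when $\End(A_{\Qbar})=\Z$ \cite{SerreCours}. For such classes we determine the exponent. We write $\omega(N)$ for the number of primes dividing $N$.

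\begin{thm}\label{ThmMain}
Let $\cA$ be a geometric isogeny class of Lefschetz type. There is a constant $C=C(\cA)$ such that for all $N\geq2$,
\[
d_0(\cA,N)\geq C^{-\omega(N)}N^{\kappa/2}
\qquad\text{and}\qquad
d_1(\cA,N)\geq C^{-\omega(N)}N^{1+\kappa/2}.
\]
Neither exponent can be increased. To compute them, attach to each simple factor $A'$ of $A_{\Qbar}$ the integer $m=2\dim A'/(de)$, where $\End(A')\otimes\Q$ has dimension $d^2$ over its center and the center has degree $e$. Then $\delta$ and $1+\kappa/2$ are the minima, over all simple factors, of the following entries.
\[
\begin{array}{c|c|c}
\text{Albert type of }A' & \delta & 1+\kappa/2\\ \hline
\mathrm{I,\ II,\ IV} & m & m\\
\mathrm{III} & m-1 & (m+1)/2
\end{array}
\]
\end{thm}

Since $C^{\omega(N)}\ll_\epsilon N^\epsilon$, this gives an optimal polynomial bound on torsion.

\begin{cor}\label{CorTorsion}
Let $\cA$ be of Lefschetz type and let $\epsilon>0$. If $B$ is an abelian variety over a number field $F$ with $B_{\Qbar}\in\cA$, then every torsion point of $B(F)$ has order
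\[
\ll_{\cA,\epsilon}[F:\Q]^{2/(\kappa+2)+\epsilon}.
\]
The number $2/(\kappa+2)$ cannot be lowered.
\end{cor}

\begin{ex}\label{ExIII}
Let $g\geq4$ be even. Let $A$ be of Lefschetz type and dimension $g$, with geometric endomorphism algebra a definite quaternion algebra over $\Q$. Points of order $N$ on $A$ have degree $\gg N^{g-1-\epsilon}$. On isogenous varieties they occur in degree $N^{(g+1)/2+o(1)}$ for infinitely many $N$, and this exponent is exact. For large $g$, isogenies thus save nearly a square root.
\end{ex}

The sharpness in Theorem \ref{ThmMain} comes from a construction which needs no hypothesis on $\cA$.

\begin{thm}\label{ThmUpper}
Let $\cA$ be any geometric isogeny class. There are a set $\mathcal P$ of primes of positive density and a constant $C$ such that
\[
d_0(\cA,N)\leq C^{\omega(N)}N^{\kappa/2}
\qquad\text{and}\qquad
d_1(\cA,N)\leq C^{\omega(N)}N^{1+\kappa/2}
\]
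for every perfect square $N>1$ whose prime factors lie in $\mathcal P$.
\end{thm}

This shows that the saving is not caused by extra endomorphisms.

\begin{cor}\label{CorMumford}
There is an abelian fourfold $A$ over a number field, with $\End(A_{\Qbar})=\Z$, such that every point of order $N$ on $A$ has degree $\gg_\epsilon N^{4-\epsilon}$, while $d_1(\cA,N)\ll N^{7/2}$ for infinitely many $N$.
\end{cor}

\begin{remark}
We prove the lower bound of Theorem \ref{ThmMain} only for classes of Lefschetz type. We do not know whether $1+\kappa/2$ is the true exponent for every class, even assuming the Mumford--Tate conjecture. In particular, we do not claim that $7/2$ is optimal in Corollary \ref{CorMumford}.
\end{remark}

\subsection{General Approach}
After a field extension of bounded degree, the Tate module of any member of $\cA$ becomes a Galois-stable lattice in the fixed space $V\otimes\Q_\ell$. The difficulty is that this lattice may be arbitrarily far from the Tate module of $A$. We keep only one piece of information about it. A rational cyclic subgroup of order $\ell^n$ gives a linear form $\varphi$ on $\End(V\otimes\Q_\ell)$ with $\varphi(1)=1$ which is multiplicative modulo $\ell^n$ on the ring spanned by the Galois image. The bilinear form
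\[
(x,y)\longmapsto\varphi(xy)-\varphi(x)\varphi(y)
\]
therefore vanishes modulo $\ell^n$ on a lattice in the Lie algebra whose index is controlled by the degree of the field. We show that, however large the denominators of $\varphi$ may be, the symmetric or the alternating part of this form has $\kappa$ elementary divisors which are bounded below. This forces the index to be $\gg\ell^{n\kappa/2}$. By Borel's fixed point theorem, the estimate comes down to a calculation at a highest weight vector.

For Theorem \ref{ThmUpper}, a smallest orbit of $\cK$ provides a rank one idempotent with a large centralizer. Over the field fixing its reduction modulo $M$, the group $A[M]$ has a cyclic direct summand, and a quotient of $A$ has a cyclic subgroup of order $M^2$.

\subsection{Other Related Work}
We make no claim of novelty in dimension one. It is classical that two independent $M$-isogenies of an elliptic curve combine into a cyclic $M^2$-isogeny. This device is used in \cite[\S8]{BRW} to attain least degrees, and Lemma \ref{LemSquare} is its extension to abelian varieties. In \cite[Theorem 1.1]{BRW}, the least degree in a CM class at a nonsplit prime is shown to require curves further and further out in the class. Example \ref{ExIII} and Corollary \ref{CorMumford} exhibit the same behavior without complex multiplication. Torsion on a fixed variety of type III is studied by Cantoral-Farf\'an \cite{CF}, and Dill \cite{Dill} applies Serre's homotheties to torsion points across an isogeny class.

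\section{Background and Notation}

\subsection{Conventions}
Number fields are subfields of $\Qbar\subset\C$. We fix a polarized abelian variety $A/K$ of dimension $g\geq 1$ in the class $\cA$, and put $T=H_1(A(\C),\Z)$. A subscript $\ell$ denotes the tensor product with $\Z_\ell$. The letters $c$ and $C$ denote positive constants, and $b$ denotes a positive integer. They depend only on $A$ and may change from line to line. In particular, they never depend on $\ell$, $n$ or $N$. We write $\OO$ for the valuation ring of $\Qbar_\ell$, with $|\ell|=1/\ell$. Note that $|b|\geq1/b$ for every $\ell$.

We use two standard point counts. A smooth connected affine group of dimension $s$ over $\F_\ell$ has between $(\ell-1)^s$ and $(\ell+1)^s$ rational points \cite[Lemma 3.5]{Nori}. By B\'ezout's inequality, an algebraic set of dimension at most $s$ in $\mathbb A^r_{\F_\ell}$, defined by equations of degree at most $D$, has at most $D^r\ell^s$ rational points.

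\subsection{Galois Representations}
Let $\rho_\ell:\Gal_K\to\GL(T_\ell)$ be the $\ell$-adic representation of $A$, and set $G(\Z_\ell)=G(\Q_\ell)\cap\GL(T_\ell)$. We have $G=\mathbb G_m\cdot\Hg$, where $\Hg$ is the Hodge group. The \textbf{Mumford--Tate conjecture} for $A$ asserts that $G_{\Q_\ell}$ is the identity component of the Zariski closure of the image of $\rho_\ell$. If it holds for one prime then it holds for all \cite[Theorem 4.3]{LP}.

\begin{thm}[Deligne \cite{Deligne}, Serre \cite{SerreInd}, Cadoret and Moonen {\cite[Theorem A]{CM}}]\label{ThmGalois}
After replacing $K$ by a finite extension, the following hold.
\begin{enumerate}
\item For every $\ell$ we have $\rho_\ell(\Gal_K)\subseteq G(\Z_\ell)$.
\item The image of $\Gal_K$ in $\prod_\ell\GL(T_\ell)$ is the product of the groups $\rho_\ell(\Gal_K)$.
\item If $A$ satisfies the Mumford--Tate conjecture, then $[G(\Z_\ell):\rho_\ell(\Gal_K)]\leq C$ for all $\ell$.
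\end{enumerate}
\end{thm}

We assume from now on that $K$ has been so enlarged. This affects only the constants.

\subsection{The Lefschetz Group}\label{SecLefschetz}
Let $\mathcal M\subseteq\End(V)$ be the commutant of $\End(A_{\Qbar})$. The polarization induces an involution $x\mapsto x^*$ of $\mathcal M$. Fix a $*$-stable order $\Lambda\subset\mathcal M$ contained in $\End(T)$. For a $*$-stable ring $R$, let $R^-=\{x\in R:x^*=-x\}$. Let $U$ be the algebraic group over $\Q$ defined in $\mathcal M$ by $uu^*=1$, and put
\[
U(\Z_\ell)=\{u\in\Lambda_\ell:uu^*=1\}.
\]
The \textbf{Lefschetz group} is the identity component $U^\circ$. Thus $\cA$ is of Lefschetz type when $\Hg=U^\circ$ and the Mumford--Tate conjecture holds.

The algebra with involution $\mathcal M\otimes\Qbar$ is a product of simple algebras with involution, which we call \textbf{blocks}; see \cite[\S2]{Milne}. The blocks belonging to a given simple factor of $A_{\Qbar}$ are all isomorphic. With $m$ as in Theorem \ref{ThmMain}, each has the form $\fB\otimes\Qbar$ for a ring $\fB$ in the table below. The table also defines a Lie ring $\fg\subseteq\fB^-$ and an integer $k$.
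\[
\begin{array}{c|c|c|c|c|c}
\text{type}&\text{block}&\fB&\text{involution}&\fg&k\\ \hline
\mathrm{I,II}&\text{symplectic}&M_m(\Z)&\text{symplectic adjoint}&\mathfrak{sp}_m(\Z)&2m-2\\
\mathrm{III}&\text{orthogonal}&M_m(\Z)&\text{transpose}&\mathfrak{so}_m(\Z)&m-1\\
\mathrm{IV}&\text{linear}&M_m(\Z)\times M_m(\Z)^{\mathrm{op}}&\text{exchange}&\fsl_m(\Z)&2m-2
\end{array}
\]
In the last row $\fg$ is embedded by $x\mapsto(x,-x)$. For the orthogonal block with $m=4$ we use a different model: $\fB=M_2(\Z)\otimes M_2(\Z)$ with the tensor product of the two symplectic involutions, and $\fg=(\fsl_2(\Z)\otimes1)\oplus(1\otimes\fsl_2(\Z))$.

Accordingly, $U^\circ_\C$ is a product of groups $\Sp_m$, $\SO_m$ and $\GL_m$. The space $V_\C$ is a sum of copies of their standard representations and the duals of these, and each of them occurs. In the first two rows $m$ is even. For a class of Lefschetz type, an orthogonal block has $m\geq4$. Indeed, if $m=2$ then the simple factor has commutative Hodge group, so it is of CM type and not of type III.

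\subsection{Elementary Divisors}\label{SecDivisors}
A \textbf{lattice} over $\OO$ is a free $\OO$-module of finite rank. If $L\subseteq L_0$ are lattices of equal rank, we define $[L_0:L]$ to be the reciprocal of the absolute value of the determinant of the inclusion. For lattices extended from $\Z_\ell$ this is the usual index. If $L_1$ is a direct summand of $L_0$, then $[L_0:L]\geq[L_1:L\cap L_1]$.

Let $\beta:L_0\times L_0\to\Qbar_\ell$ be bilinear. Let $s_1(\beta)\geq s_2(\beta)\geq\cdots$ be the absolute values of the entries of its Smith normal form. Then $s_1(\beta)\cdots s_k(\beta)$ is the largest absolute value of a $k\times k$ minor, and
\begin{equation}\label{EqMinMax}
s_k(\beta)=\min_{Y}\ \max_{x\in Y,\ y\in L_0}|\beta(x,y)|,
\end{equation}
where $Y$ runs over the direct summands of $L_0$ of corank $k-1$. Three facts follow at once from \eqref{EqMinMax}.
\begin{enumerate}
\item[(a)] Restricting $\beta$ to a direct summand does not increase $s_k$.
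\item[(b)] If $s_1(\beta')<s_k(\beta)$, then $s_k(\beta+\beta')=s_k(\beta)$.
\item[(c)] If $\beta'$ has rank at most one, then $s_k(\beta+\beta')\geq s_{k+1}(\beta)$.
\end{enumerate}

\section{Preliminary Results}

This section contains three lemmas. Those of \S\ref{SecTwoLemmas} convert statements over $\C$ into estimates for lattices. The one in \S\ref{SecGroupLattice} compares the index of a subgroup with the index of a lattice. It is important that this comparison loses no power of $\ell$, since $N$ may be squarefree.

\subsection{Two Lemmas on Lattices}\label{SecTwoLemmas}

\begin{lem}\label{LemSpread}
Let $X$ be a scheme of finite type over $\Z$, and let $\Sigma\subseteq X$ be a closed subscheme with $\Sigma(\C)=\emptyset$. There is a positive integer $b$ such that for every $\ell$ and every $\OO$-point of $X$, the pullback to $\OO$ of the ideal of $\Sigma$ contains $b$.
\end{lem}

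\begin{proof}
By the Nullstellensatz $\Sigma_\Q$ is empty. Since $\Sigma$ is quasi-compact, its structure sheaf is killed by a positive integer.
\end{proof}

\begin{lem}\label{LemMinor}
Let $L\subseteq L_0$ be lattices of equal rank, and let $\beta$ be a bilinear form on $L_0$ with $|\beta|\leq\ell^{-n}$ on $L\times L$. Then $[L_0:L]\geq(\ell^ns_k(\beta))^{k/2}$ for $1\leq k\leq\rank L_0$.
\end{lem}

\begin{proof}
Choose a basis $(e_i)$ of $L_0$ such that $(a_ie_i)$ is a basis of $L$. In the first basis, some $k\times k$ minor of $\beta$ has absolute value at least $s_k(\beta)^k$. Passing to the second basis multiplies this minor by $\prod_{i\in I}a_i\prod_{j\in J}a_j$, where $I$ and $J$ are its sets of rows and columns. Each of the two products has absolute value at least $[L_0:L]^{-1}$. Hence $s_k(\beta)^k[L_0:L]^{-2}\leq\ell^{-nk}$.
\end{proof}

\subsection{From Subgroups to Lattices}\label{SecGroupLattice}

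\begin{lem}\label{LemGroup}
Let $H$ be a subgroup of finite index in $U(\Z_\ell)$, and let $R\subseteq\Lambda_\ell$ be its $\Z_\ell$-span. Then $R$ is a $*$-stable subring, and
\[
[U(\Z_\ell):H]\geq c\,[\Lambda_\ell^-:R^-].
\]
\end{lem}

\begin{proof}
The first assertion holds because $u^*=u^{-1}$ for $u\in H$. Let $r=\rank\Lambda^-$, and let $\|\cdot\|$ be the norm with unit ball $\Lambda_\ell$. For $X\subseteq\Lambda_\ell$, write $\#_qX$ for the size of the image of $X$ in $\Lambda_\ell/q\Lambda_\ell$. Let $t\geq2$.

We first bound $\#_{\ell^t}U(\Z_\ell)$ from below. The $x\in\Lambda_\ell^-$ for which $1-x$ is invertible on $T_\ell$ form a union of residue classes modulo $\ell$. Their proportion is at least $\max(\ell^{-r},1-2g/\ell)\geq c$, since $\det(1-x)$ is a polynomial of degree at most $2g$ with constant term $1$. For such $x$, the Cayley transform $u(x)=(1+x)(1-x)^{-1}$ lies in $U(\Z_\ell)$, and
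\[
u(x)-u(x')=2(1-x)^{-1}(x-x')(1-x')^{-1}.
\]
It follows that $\#_{\ell^t}U(\Z_\ell)\geq c\,\ell^{rt}$.

Next we bound $\#_{\ell^t}H$ from above. Put $q=\ell$ if $\ell$ is odd and $q=4$ if $\ell=2$. We claim that
\begin{equation}\label{EqResidual}
\#_qH\leq C\,\#_qR^-.
\end{equation}
This is trivial for $\ell=2$. For odd $\ell$, let $\overline R$ be the image of $R$ modulo $\ell$. As $2$ is invertible, $\overline R{}^{\,-}$ is the image of $R^-$. The image of $H$ lies in the algebraic group defined in $\overline R$ by $xx^*=1$, whose tangent space at the identity is $\overline R{}^{\,-}$. This group therefore has dimension at most $\dim\overline R{}^{\,-}$. It is defined by quadrics in at most $4g^2$ variables, so B\'ezout's inequality gives \eqref{EqResidual}.

Let $H_1$ be the kernel of reduction modulo $q$ on $H$. The map $\theta(u)=u-u^{-1}$ sends $H_1$ into $R^-\cap q\Lambda_\ell$. For $u,u'\in H_1$ we have
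\[
\theta(u)-\theta(u')=(u-u')+u^{-1}(u-u')u'^{-1},
\]
and so $\|\theta(u)-\theta(u')\|=|2|\,\|u-u'\|$. Thus $\#_{\ell^t}H_1\leq\#_{2\ell^t}(R^-\cap q\Lambda_\ell)$. Multiplying this by \eqref{EqResidual} gives $\#_{\ell^t}H\leq C\,\#_{2\ell^t}R^-$. Therefore
\[
[U(\Z_\ell):H]\geq\frac{\#_{\ell^t}U(\Z_\ell)}{\#_{\ell^t}H}\geq c\,[\Lambda_\ell^-:R^-+2\ell^t\Lambda_\ell^-].
\]
The lemma follows on letting $t\to\infty$.
\end{proof}

\section{Points of Low Degree in an Arbitrary Class}

In this section we prove Theorem \ref{ThmUpper}. Of Theorem \ref{ThmGalois} we use only part (1).

\subsection{Two Preliminary Results}

\begin{lem}\label{LemSquare}
Let $F/K$ be finite. Suppose that $A[M]=C_1\oplus C_2$, where both summands are $\Gal_F$-stable and $C_1$ is cyclic of order $M$. Then $A/C_2$ has a $\Gal_F$-stable cyclic subgroup of order $M^2$.
\end{lem}

\begin{proof}
The group $X=\{P\in A(\Qbar):MP\in C_1\}$ is $\Gal_F$-stable of order $M^{2g+1}$. Choose $P$ such that $MP$ generates $C_1$. Then $P$ has order $M^2$, and $\langle P\rangle\cap C_2=C_1\cap C_2=0$. Comparing orders gives $X=\langle P\rangle\oplus C_2$, so $X/C_2$ is the required subgroup.
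\end{proof}

\begin{lem}\label{LemIdempotent}
There are a number field $E$ and a rank one idempotent $\pi\in\End(V\otimes E)$ whose centralizer in $G_E$ has codimension at most $\kappa$.
\end{lem}

\begin{proof}
Choose $[v]\in\PP(V_\C)$ whose $\cK$-orbit has dimension $\kappa$, and choose a $\cK$-invariant Hermitian inner product on $V_\C$. The orthogonal projection $\pi$ onto $\C v$ commutes with the stabilizer of $[v]$ in $\cK$. Now $\Lie G_\C$ is the sum of the scalars and the complexification of $\Lie\cK$. So the map $x\mapsto[x,\pi]$ on $\Lie G_\C$ has rank at most $\kappa$. The rank one idempotents with this property form an algebraic set defined over $\Q$. It has a complex point, and hence a point over a number field.
\end{proof}

\subsection{Proof of Theorem \ref{ThmUpper}}
Take $E$ and $\pi$ from Lemma \ref{LemIdempotent}, and let $S$ be the centralizer of $\pi$ in $G_E$. For a suitable $b$, the idempotent $\pi$ preserves $T\otimes\OO_E[1/b]$, the closures of $G$ and $S$ in $\GL(T)$ over $\OO_E[1/b]$ are smooth group schemes, and the first of these has connected fibers. Let $\mathcal P$ be the set of primes $\ell\nmid b$ which split completely in $E$. For each $\ell\in\mathcal P$ fix an embedding $E\to\Q_\ell$, so that $\pi\in\End(T_\ell)$. By smoothness, the number of $G(\Z_\ell)$-conjugates of $\pi$ modulo $\ell^t$ is at most
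\[
\frac{\#G(\Z/\ell^t\Z)}{\#S(\Z/\ell^t\Z)}\leq\frac{(\ell+1)^{\dim G}\,\ell^{(t-1)\dim G}}{(\ell-1)^{\dim S}\,\ell^{(t-1)\dim S}}\leq C\ell^{\kappa t}.
\]

Now let $N=M^2>1$ have all its prime factors in $\mathcal P$. The reductions of $\pi$ combine to give an idempotent of $A[M]$ with cyclic image of order $M$. By the estimate above, it commutes with $\Gal_F$ for some $F$ with $[F:K]\leq C^{\omega(N)}M^\kappa$. Apply Lemma \ref{LemSquare} to its image and kernel. We obtain $B/F$ in the class $\cA$ with a $\Gal_F$-stable cyclic subgroup of order $N$, which proves the bound for $d_0$. A generator of this subgroup is defined over an extension of $F$ of degree less than $N$, which proves the bound for $d_1$. \qed

\section{Results for the Classical Blocks}

Fix a block $(\fB,\fg,k)$ as in \S\ref{SecLefschetz} with $k>0$, and with $m\geq4$ if it is orthogonal. Given an additive map $\varphi:\fB\to\Qbar_\ell$, define bilinear forms on $\fg\otimes\OO$ by
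\[
\alpha(x,y)=\varphi(xy-yx),\qquad
\sigma(x,y)=\varphi(xy+yx),\qquad
\beta(x,y)=\sigma(x,y)-2\varphi(x)\varphi(y).
\]
The following estimate is the main step towards Theorem \ref{ThmMain}. Note that it assumes no upper bound on the values of $\varphi$.

\begin{prop}\label{PropBlock}
There is a positive integer $b$, depending only on the block, such that for every $\ell$ and every $\varphi$ with $|\varphi(1)|\geq1$,
\[
\max\{s_k(\alpha),s_k(\beta)\}\geq|b|.
\]
\end{prop}

\subsection{Preliminary Results}
Let $\fs\subseteq\fB$ be the group of self-adjoint elements. The form $\sigma$ depends only on $\varphi|_{\fs}$, and $\alpha$ depends only on $\lambda\coloneqq\varphi|_{\fg}$. Put $\|\lambda\|=\max_{x\in\fg}|\lambda(x)|$. In the linear case we identify $\fs$ with $M_m(\Z)$ through the first projection, so that $xy+yx$ is the usual anticommutator of matrices.

\begin{lem}\label{LemSymmetric}
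Suppose that the block is symplectic, or orthogonal with $m\geq6$, or linear with $m\geq3$. Put $h=k$ in the first case and $h=k-1$ in the other two. There is a positive integer $b$ such that $s_{h+1}(\sigma)\geq|b|$ whenever $|\varphi(1)|\geq1$.
\end{lem}

\begin{proof}
Let $X$ be the projective $\Z$-scheme of pairs $([\tau],Y)$, where $[\tau]$ is a line of linear forms on $\fs$ and $Y$ is a direct summand of $\fg$ of corank $h$. Let $\Sigma\subseteq X$ be the closed subscheme defined by the following conditions:
\begin{itemize}
\item[(i)] $\tau(xy+yx)=0$ for all $x\in Y$ and $y\in\fg$;
\item[(ii)] in the symplectic and orthogonal cases, the polynomial $\det$ vanishes identically on $Y$.
\end{itemize}

We claim that $\Sigma(\C)=\emptyset$. Suppose not, and write $\tau=\tr(Q\,\cdot)$ with $Q\in\fs_\C$. The image of $\Sigma(\C)$ in $\PP(\fs_\C)$ is closed, and it is stable under conjugation by $\Sp_m$, $\SO_m$ or $\SL_m$, respectively. By Borel's fixed point theorem, we may take $Q$ to be a highest weight vector. The representation $\fs_\C$ is the sum of the scalars and the traceless part, which is irreducible and nontrivial, or zero.

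Condition (i) says that $Y$ lies in the radical of the quadratic form $\tr(Qx^2)$ on $\fg_\C$. If $Q=1$, this form is nondegenerate, which is impossible since $\dim\fg_\C>h$. So $Q$ is a highest weight vector of the traceless part. Let $W=\C^m$, with its invariant form $\langle\, ,\rangle$ in the first two cases.

\begin{itemize}
\item \emph{Symplectic case.} Here $m\geq4$ and $Q(z)=\langle e,z\rangle f-\langle f,z\rangle e$, where $e$ and $f$ span an isotropic plane. Then $\tr(Qx^2)=-2\langle xe,xf\rangle$. The quadratic form $(z,z')\mapsto\langle z,z'\rangle$ on $W\oplus W$ is nondegenerate. By Witt's theorem, the image of $x\mapsto(xe,xf)$ is the orthogonal complement of the isotropic vector $(e,f)$. Hence $\tr(Qx^2)$ has rank $2m-2=h$, and
\[
Y=\{x\in\fg_\C:(xe,xf)\in\C\cdot(e,f)\}.
\]
This space contains the element acting as $1$ on a Lagrangian through $e$ and $f$ and as $-1$ on a complementary Lagrangian. That contradicts (ii).

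\item \emph{Orthogonal case.} Here $Q(z)=\langle e,z\rangle e$ with $e$ isotropic, and $\tr(Qx^2)=-\langle xe,xe\rangle$. The image of $x\mapsto xe$ is $e^\perp$. Hence the form has rank $m-2=h$, and $Y=\{x\in\fg_\C:xe\in\C e\}$. Since $m$ is even, $W$ is the sum of two isotropic subspaces, the first containing $e$. The element acting on them as $1$ and $-1$ lies in $Y$. That again contradicts (ii).

\item \emph{Linear case.} Here $Q$ is the matrix unit $E_{1m}$, and
\[
\tr(Qx^2)=x_{m1}(x_{11}+x_{mm})+\sum_{1<i<m}x_{mi}x_{i1}.
\]
For $m\geq3$ this has rank $2m-2>h$ on $\fsl_m$. That contradicts (i).
\end{itemize}

This proves the claim. Let $b$ be given by Lemma \ref{LemSpread}. Suppose that $|\varphi(1)|\geq1$, and let $Y\subseteq\fg\otimes\OO$ be a direct summand of corank $h$. Since $1\in\fs$, we can write $\varphi|_\fs=a\tau$, where $\tau$ is a primitive $\OO$-valued form and $|a|\geq1$. Then $([\tau],Y)$ is an $\OO$-point of $X$, so one of the equations of $\Sigma$ takes a value of size at least $|b|$ there.

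If this equation comes from (i), then $|\sigma(x,y)|\geq|b|$ for some $x\in Y$ and $y\in\fg\otimes\OO$. Otherwise a coefficient of $\det|_Y$ has size at least $|b|$. The residue field of $\OO$ is infinite, so $|\det x|\geq|b|$ for some $x\in Y$. The matrix $y=(\det x)x^{-1}$ is integral and skew-adjoint, so it lies in $\fg\otimes\OO$, and
\[
|\sigma(x,y)|=|2\det x|\,|\varphi(1)|\geq|2b|.
\]
As $Y$ was arbitrary, \eqref{EqMinMax} gives $s_{h+1}(\sigma)\geq|2b|$.
\end{proof}

\begin{lem}\label{LemAlternating}
Suppose that the block is orthogonal with $m\geq6$ or linear with $m\geq3$. There is a positive integer $b$ such that $s_k(\alpha)\geq|b|\,\|\lambda\|$ for all $\varphi$.
\end{lem}

\begin{proof}
For a nonzero linear form $\lambda$ on $\fg_\C$, the rank of $\lambda([x,y])$ is the dimension of its coadjoint orbit. The Lie algebra $\fg_\C$ is simple, so by Borel's theorem this rank is smallest on the minimal nilpotent orbit. That orbit has dimension $2m-6$ for $\mathfrak{so}_m$ and $2m-2$ for $\fsl_m$ \cite[\S4.3]{CMcG}. In both cases the dimension is at least $k$. So there is no complex pair $([\lambda],Y)$ with $Y\subseteq\fg_\C$ of codimension $k-1$ and $\lambda([Y,\fg])=0$. Now apply Lemma \ref{LemSpread} and \eqref{EqMinMax} to a primitive multiple of $\lambda$.
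\end{proof}

\subsection{Proof of Proposition \ref{PropBlock}}
There are four cases.
\begin{enumerate}
\item \emph{Symplectic.} The form $\beta-\sigma$ has rank at most one. By \S\ref{SecDivisors}(c) and Lemma \ref{LemSymmetric}, we have $s_k(\beta)\geq s_{k+1}(\sigma)\geq|b|$.

\item \emph{Linear with $m=2$.} On $\fsl_2$ we have $xy+yx=\tr(xy)\cdot1$. Thus $\alpha$ and $\beta$ are determined by $\lambda$ and $\varphi(1)$, through the same formulas as for the symplectic block with $m=2$. Both blocks have $k=2$, so case (1) applies.

\item \emph{Orthogonal with $m\geq6$, or linear with $m\geq3$.} Choose $b$ valid for Lemmas \ref{LemSymmetric} and \ref{LemAlternating}. If $\|\lambda\|^2<|b|$, then $s_k(\beta)=s_k(\sigma)\geq|b|$ by \S\ref{SecDivisors}(b). Otherwise $s_k(\alpha)\geq|b|^{3/2}\geq|b^2|$.

\item \emph{Orthogonal with $m=4$.} Here $k=3$. Let $\lambda_1,\lambda_2$ be the restrictions of $\lambda$ to the two copies of $\fsl_2(\Z)$. On each copy, $\sigma(x,y)=\varphi(1)\tr(xy)$, and this form has $s_3\geq|2|$. If some $\|\lambda_i\|<1$, then $s_3(\beta)\geq|2|$ by \S\ref{SecDivisors}(a) and (b). Suppose instead that both $\|\lambda_i\|\geq1$. The form $\alpha$ is the orthogonal sum of the alternating forms $\alpha_i(x,y)=\lambda_i([x,y])$. The span of the commutators in $\fsl_2(\Z)$ contains $2\fsl_2(\Z)$, so $s_2(\alpha_i)=s_1(\alpha_i)\geq|2|$. Hence $s_3(\alpha)\geq|2|$. \qed
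\end{enumerate}

\section{Results for Classes of Lefschetz Type}

In this section $\cA$ is of Lefschetz type, and $k_0$ denotes the least value of $k$ among its blocks. We first prove the local form of Theorem \ref{ThmMain}.

\begin{prop}\label{PropLocal}
Let $H\subseteq G(\Z_\ell)$ be a subgroup of finite index which stabilizes a $\Z_\ell$-lattice $T'\subset V_\ell$. Let $v\in T'$ be primitive, and let $n\geq1$.
\begin{enumerate}
\item If $H$ stabilizes the subgroup generated by $v$ in $T'/\ell^nT'$, then $[G(\Z_\ell):H]\geq c\,\ell^{nk_0/2}$.
\item If $H$ fixes $v$ in $T'/\ell^nT'$, then $[G(\Z_\ell):H]\geq c\,\ell^{n(1+k_0/2)}$.
\end{enumerate}
The constant $c$ does not depend on $\ell$, $n$, $H$, $T'$ or $v$.
\end{prop}

\begin{proof}
Let $Z=\Z_\ell^\times\subseteq G(\Z_\ell)$ be the group of scalars. In case (2), every element of $Z\cap H$ is congruent to $1$ modulo $\ell^n$, so $[ZH:H]\geq\ell^n/2$. It is therefore enough to show, under the hypothesis of (1), that
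\begin{equation}\label{EqGoal}
[G(\Z_\ell):ZH]\geq c\,\ell^{nk_0/2}.
\end{equation}
We may assume $k_0>0$.

Let $U_0=U^\circ(\Q_\ell)\cap U(\Z_\ell)$. Its index in $U(\Z_\ell)$ is at most the number of components of $U$. Since $U^\circ=\Hg$, we have $U_0\subseteq G(\Z_\ell)$. Put $H'=U_0\cap ZH$, and let $R$ be the $\Z_\ell$-span of $H'$. By Lemma \ref{LemGroup},
\begin{equation}\label{EqToLattice}
[G(\Z_\ell):ZH]\geq[U_0:H']\geq c\,[\Lambda_\ell^-:R^-].
\end{equation}

Choose $w\in\Hom(T',\Z_\ell)$ with $w(v)=1$, and define $\varphi(x)=w(xv)$ for $x\in\mathcal M\otimes\Q_\ell$. Then $\varphi(1)=1$. The ring $R$ preserves $T'$, and for $y\in R$ we have $yv\in\varphi(y)v+\ell^nT'$. Hence
\begin{equation}\label{EqMult}
|\varphi(xy)-\varphi(x)\varphi(y)|\leq\ell^{-n}
\end{equation}
for all $x,y\in R$. By bilinearity, \eqref{EqMult} also holds on $R\otimes\OO$.

Fix, once and for all, a decomposition of $\mathcal M\otimes\Qbar$ into the blocks of \S\ref{SecLefschetz}, and embed $\Qbar$ in $\Qbar_\ell$. The identity elements of the blocks add up to $1$. So there is a block $(\fB,\fg,k)$ on whose identity element $\varphi$ has absolute value at least $1$. Put
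\[
L_1=(\Lambda^-\otimes\OO)\cap(\fg\otimes\Qbar_\ell),\qquad L=(R^-\otimes\OO)\cap L_1.
\]
Then $L_1$ is a direct summand of $\Lambda^-\otimes\OO$. The decomposition into blocks is defined over a number field. So there is a positive integer $b_0$, independent of $\ell$ and of the block, with
\[
b_0^2(\fg\otimes\OO)\subseteq b_0L_1\subseteq\fg\otimes\OO.
\]
By \eqref{EqMult}, the forms $\alpha$ and $\beta$ attached to $\varphi|_{\fB}$ are bounded by $\ell^{-n}$ on $b_0L$. Proposition \ref{PropBlock} and Lemma \ref{LemMinor} now give
\[
[\Lambda_\ell^-:R^-]\geq[L_1:L]\geq|b_0|^{2\rank\fg}\,[\fg\otimes\OO:b_0L]\geq|b_0|^{2\rank\fg}\,(|b|\,\ell^n)^{k/2}\geq c\,\ell^{nk_0/2}.
\]
Together with \eqref{EqToLattice}, this proves \eqref{EqGoal}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
Let $B/F$ be geometrically isogenous to $A$, with a $\Gal_F$-stable cyclic subgroup of order $N$. Put $i=1$ if this subgroup is generated by an $F$-rational point, and $i=0$ otherwise. Let $F'=FK(A[3],B[3])$, so that $[F':K]\leq3^{8g^2}[F:\Q]$. By a theorem of Silverberg \cite[Theorem 2.4]{Silverberg}, every homomorphism $B_{\Qbar}\to A_{\Qbar}$ is defined over $F'$. An isogeny therefore identifies the $\ell$-adic Tate module of $B$ with a lattice in $V_\ell$ which is stable under $H_\ell=\rho_\ell(\Gal_{F'})$.

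For each prime power $\ell^n$ exactly dividing $N$, Proposition \ref{PropLocal} applies to $H_\ell$ and this lattice. By Theorem \ref{ThmGalois},
\[
[F':K]\geq\prod_{\ell\mid N}[\rho_\ell(\Gal_K):H_\ell]\geq\prod_{\ell\mid N}C^{-1}[G(\Z_\ell):H_\ell]\geq c^{\,\omega(N)}N^{i+k_0/2}.
\]
Thus $d_i(\cA,N)\geq C^{-\omega(N)}N^{i+k_0/2}$ for $i=0,1$.

We next check that $k_0=\kappa$. Comparing the last bound with Theorem \ref{ThmUpper}, along the even powers of a prime in $\mathcal P$, gives $k_0\leq\kappa$. For the reverse inequality, let $W\subseteq V_\C$ be a copy of the standard representation of a block. The group $\cK$ preserves $\PP(W)$, which has real dimension $2m-2$. If the block is orthogonal, then $\cK$ acts on $W$ through a compact group $\SO(m)$, and so it preserves a real projective space of dimension $m-1$. Hence $\kappa\leq k$ for every block. This proves the lower bounds and the last column of the table. Theorem \ref{ThmUpper} shows that the exponents are optimal.

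Finally, $\delta-1$ is the least dimension of a $G(\C)$-orbit in $\PP(V_\C)$. An orbit of least dimension is closed, so it is the orbit of a highest weight line. For a symplectic or linear block this orbit is $\PP^{m-1}$, and for an orthogonal block it is a quadric of dimension $m-2$. This gives the middle column. \qed

\section{Comparison with a Single Abelian Variety}

It remains to justify Example \ref{ExIII} and Corollary \ref{CorMumford}. Bounds of the following kind are known \cite{HR12,HR16,LLZ}; we include a short proof of the version we need.

\begin{prop}\label{PropFixed}
Suppose that $A$ satisfies the Mumford--Tate conjecture. If $P\in A(\Qbar)$ has order $N\geq2$, then $[K(P):K]\geq C^{-\omega(N)}N^{\delta}$.
\end{prop}

\begin{proof}
By Theorem \ref{ThmGalois}, it suffices to show that for primitive $v\in T_\ell$, the stabilizer $H$ of $v$ modulo $\ell^n$ has index at least $c\,\ell^{n\delta}$ in $G(\Z_\ell)$. Let $\fm=\Lie G\cap\End(T)$. For nonzero $v\in V_\C$, the map $x\mapsto xv$ on $\fm_\C$ has rank at least $\delta$. By Lemma \ref{LemSpread}, there is a $b$ such that for primitive $v\in T_\ell$, the map $\fm_\ell\to T_\ell$ has at least $\delta$ elementary divisors dividing $b$.

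Let $G_j$ be the kernel of reduction modulo $\ell^j$ on $G(\Z_\ell)$, where $j\geq1$, and $j\geq2$ if $\ell=2$. Then $G_j=\exp(\ell^j\fm_\ell)$ and $G_j/G_{j+1}\cong\fm/\ell\fm$. If $\exp(\ell^jx)\in H$, then $\ell^jxv\in\ell^nT_\ell$. So for $j<n-\ord_\ell b$, the image of $H\cap G_j$ in $\fm/\ell\fm$ has index at least $\ell^\delta$. Multiplying over $j$ proves the required bound for any fixed finite set of primes.

For all large $\ell$ these indices contribute $\ell^{(n-1)\delta}$, and $G$ has smooth connected reduction. The stabilizer of $v$ in $G_{\F_\ell}$ has tangent space of codimension at least $\delta$, and it is defined by equations of bounded degree. Its group of rational points thus has index at least $c\,\ell^\delta$ in $G(\F_\ell)$, which supplies the last factor.
\end{proof}

To produce examples over number fields we use Serre's specialization argument, in the form given by Noot \cite[\S1]{Noot}. It shows that the Mumford--Tate group of any complex abelian variety, with its representation on $H_1$, is also that of an abelian variety over a number field which satisfies the Mumford--Tate conjecture. Applied to a very general simple abelian variety with multiplication by a definite quaternion algebra over $\Q$, this gives the varieties of Example \ref{ExIII}. They have $m=g$, and the claims made there follow from Theorem \ref{ThmMain}, Theorem \ref{ThmUpper} and Proposition \ref{PropFixed}.

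\begin{proof}[Proof of Corollary \ref{CorMumford}]
Mumford \cite[\S4]{Mumford} constructed complex abelian fourfolds with endomorphism ring $\Z$ for which $\Hg_\C$ is the image of $\SL_2^3$ acting on $V_\C=\C^2\otimes\C^2\otimes\C^2$. By specialization, there is such an $A$ over a number field which satisfies the Mumford--Tate conjecture. The only closed orbit in $\PP(V_\C)$ is $(\PP^1)^3$. So $\delta=4$, and Proposition \ref{PropFixed} gives the lower bound.

On the other hand, $\cK$ is the image of $\SU(2)^3$, which has dimension $9$. The line spanned by
\[
(e_1\otimes e_2-e_2\otimes e_1)\otimes e_1
\]
is preserved by the diagonal $\SU(2)$ in the first two factors and by a circle in the third. Hence $\kappa\leq9-4=5$. Theorem \ref{ThmUpper}, applied to the even powers of one prime in $\mathcal P$, gives $d_1(\cA,N)\ll N^{7/2}$.
\end{proof}

\end{document}
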